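\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sw}{\mathrm{SW}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Social welfare maximization from revealed preferences:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with a convex, $\lambda$-Lipschitz production cost faces $m$ consumers
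with unknown $\alpha$-strongly concave valuations on a set of diameter $D$. She
sees only their total demand at the prices she posts. Ji, Mehta and Telgarsky
showed that $T$ such queries yield prices whose social welfare is within
$9\lambda mD/\sqrt T+16\lambda^2m/(\alpha T)$ of the optimum. Their proof uses
conjugate duality, smoothing and acceleration. We give a proof that uses none of
these. The seller keeps a running average of tangents to her cost and posts its
slope. One completed square and one telescoping sum bound the loss by
$16\lambda^2m/(\alpha T)$, which is the earlier bound without its first term.
The same completed square also gives a short analysis of the original
accelerated algorithm, with the constants $9$ and $16$ lowered to $2$ and $3$.
\end{abstract}

\section{Introduction}

A seller who wants an efficient market would like to price each good at its
marginal cost. That cost depends on how much is bought, and how much is bought
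depends on valuations she cannot see. Her only evidence is what consumers
purchase at the prices she tries, that is, their \emph{revealed preferences}.
She cannot even evaluate the welfare that a given price vector produces.

\citet{JMT17} proved that, for strongly concave valuations, this evidence is
enough to find nearly optimal prices, with a number of queries that has no
explicit dependence on the number of goods. In this paper we give a short proof
of their theorem from first principles.

\subsection{Our model, results, and techniques}

There are $n$ divisible goods and $m$ consumers. Consumer $i$ has a private
$\alpha$-strongly concave valuation $v_i$ on a set $\C\subset\Real^n_+$ of
diameter $D$. She responds to prices $\pp$ by buying
\[
  \xx_i(\pp)=\argmax_{\zz\in\C}\bigl(v_i(\zz)-\langle\pp,\zz\rangle\bigr).
\]
A query at $\pp$ returns the aggregate demand $\xx(\pp)=\sum_i\xx_i(\pp)$. The
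seller knows her cost $c$, which is convex, non-decreasing and
$\lambda$-Lipschitz.

\paragraph{Social welfare maximization.}
The welfare induced by $\pp$ and the optimal welfare are
\[
  \sw(\pp)=\sum_{i=1}^m v_i(\xx_i(\pp))-c(\xx(\pp)),
  \qquad
  \sw^*=\max_{\zz_1,\dots,\zz_m\in\C}
  \Bigl(\sum_{i=1}^m v_i(\zz_i)-c\Bigl(\sum_{i=1}^m\zz_i\Bigr)\Bigr).
\]
The main theorem of \citet{JMT17}, their Theorem~3.1 (informally,
Theorem~1.1), finds with $T$ queries prices $\pp$ such that
\begin{equation}\label{eq:jmt}
  \sw^*-\sw(\pp)\le\frac{9\lambda mD}{\sqrt T}+\frac{16\lambda^2m}{\alpha T}.
\end{equation}
Under the same assumptions we prove the following.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]
With $T$ aggregate demand queries, Algorithm~\ref{alg:main} finds prices whose
welfare is within $16\lambda^2m/(\alpha T)$ of $\sw^*$.
\end{theorem}

This implies \eqref{eq:jmt} for every value of the parameters. It also lowers
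the query complexity for error $\epsilon$ from $O(m^2/\epsilon^2)$ to
$O(m/\epsilon)$.

The idea is to replace the cost by an affine function $\ell\le c$. If $\ell$
were the true cost, posting its slope would be exactly optimal. So the welfare
lost by posting this slope is at most the amount by which $\ell$ underestimates
$c$ at the bundle that is sold. The seller can observe this \emph{deficit}. She
moves $\ell$ toward the tangent of $c$ at that bundle, repeats, and finally
keeps the prices that had the smallest deficit.

The closest earlier proofs are those of \citet{JMT17} and \citet{Bach15}.
Ours compares with them as follows.
(i) \citet{JMT17} establish strong duality through Slater's condition and
Sion's theorem, smooth the dual problem, run accelerated gradient descent,
convert the dual error into a gradient norm and then into welfare, and tune the
smoothing. We need none of these steps.
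(ii) Our price update is a known one. It is the generalized conditional gradient
method on the dual problem, and the deficit is a duality gap. After extending
$c$ to $\Real^n$ and passing to conjugates, one can deduce an $O(m/T)$ bound from
\citet[Proposition~3 and Lemma~1 of the arXiv version]{Bach15}. Our
Lemma~\ref{lem:step} is a form of the standard progress inequality used there.
We prove it directly from the consumers' optimality, with no conjugates and no
duality between strong concavity and smoothness.
(iii) The gap bounds of \citet{Jaggi13}, \citet{LJSP13} and \citet{Bach15} take
two stages. They first prove a rate for the objective, and then feed it into a
second summation for the gap. We charge the objective error to the gap itself,
so a single sum suffices.
Our contribution is therefore the short proof. We do not claim the iteration or
its rate as new to convex optimization.

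\paragraph{The original algorithm.}
\citet{JMT17} state \eqref{eq:jmt} for one particular algorithm, and
Lemma~\ref{lem:step} recovers that statement too.

\begin{theorem}[Informal statement of Theorem~\ref{thm:agm}]
The algorithm of \citet{JMT17} satisfies \eqref{eq:jmt} with the constants $2$
and $3$ in place of $9$ and $16$.
\end{theorem}

Their algorithm is a call to accelerated gradient descent, so for this second
result we quote the published rate of that method. We also need
$\|\zz\|_2\le D$ on $\C$, which holds whenever buying nothing is feasible. The
original proof uses this condition tacitly, and Example~\ref{ex:shift} shows
that their algorithm can fail without it. Theorem~\ref{thm:main} needs neither
the quoted rate nor the condition. We do not treat the separate results of
\citet{JMT17} on online arrivals and on profit.

\subsection{Related work}

Pricing from revealed preferences with concave valuations was studied earlier
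by \citet{RUW16} and \citet{RSUW17}, using two nested optimization procedures.

The conditional gradient method is due to \citet{FW56}; for its composite form
see \citet{BLM09}. Averaging tangents into one affine lower model is the idea
behind dual averaging \citep{Nes09} and the one-cut bundle scheme of
\citet{LM24}. \citet{Bach15} and \citet{Liang24} relate such methods to
conditional gradients. \citet{GL23} and \citet{BL26} use the averaged model as
a certificate of accuracy, as we do. Our step size is, up to a shift of the
index, the rule $4/(t+4)$ studied by \citet{WKP22}.

Another route to an $O(1/T)$ rate is the fast dual proximal gradient method of
\citet{BT14}; see \citet{IDGK18} for a market interpretation of accelerated dual
methods and \citet{KF16} for a faster variant. That route rests on strong
duality and on the analysis of acceleration, and it needs proximal steps on the
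cost.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Market model.}
We use the assumptions of \citet{JMT17}, and all norms are Euclidean. The set
$\C\subset\Real_+^n$ is convex and compact, and its interior is not empty. Each
$v_i:\C\to\Real_+$ is continuous and $\alpha$-strongly concave, meaning that
$v_i+\frac\alpha2\|\cdot\|^2$ is concave. The cost $c:m\C\to\Real_+$ is convex,
non-decreasing in each coordinate and $\lambda$-Lipschitz. We write
\[
  \PP=\{\pp\in\Real^n_+:\|\pp\|\le\lambda\},\qquad L=\frac{\lambda^2m}{\alpha}.
\]
Two vectors of $\PP$ have a non-negative inner product, so their squared
distance is at most $2\lambda^2$.

\paragraph{Tangents and maximizers.}
The \emph{slope} of an affine function is its gradient. We need two textbook
facts, and include their proofs.

\begin{lemma}\label{lem:tangent}
For each $\yy\in m\C$ there is an affine function $\tau_\yy$, with slope in
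$\PP$, such that $\tau_\yy\le c$ on $m\C$ and $\tau_\yy(\yy)=c(\yy)$.
\end{lemma}
\begin{proof}
At an interior point $\yy$, take any subgradient $\bg$ of $c$. A small step from
$\yy$ along $-\mathbf e_j$ gives $g_j\ge0$ by monotonicity, and a small step
along $\bg$ gives $\|\bg\|^2\le\lambda\|\bg\|$. Thus $\bg\in\PP$. At a boundary
point, take a limit of tangents at interior points, using that $\PP$ is compact
and $c$ is continuous.
\end{proof}

\begin{lemma}\label{lem:growth}
If $\xx$ maximizes an $\alpha$-strongly concave function $u$ over a convex set,
then $u(\zz)\le u(\xx)-\frac\alpha2\|\zz-\xx\|^2$ for every $\zz$ in the set.
\end{lemma}
\begin{proof}
For $0<s<1$ we have
$u(\xx)\ge u((1-s)\xx+s\zz)\ge(1-s)u(\xx)+su(\zz)+\frac\alpha2s(1-s)\|\zz-\xx\|^2$.
Subtract $(1-s)u(\xx)$, divide by $s$, and let $s\to0$.
\end{proof}

\section{Offline social welfare maximization}\label{sec:offline}

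\paragraph{Problem description.}
The seller makes $T\ge1$ queries to $\xx(\cdot)$ and must then name one price
vector $\pp\ge\mathbf0$. Her loss is $\sw^*-\sw(\pp)$.

\subsection{Algorithm and analysis}\label{sec:main}

Algorithm~\ref{alg:main} stores an affine function and computes one tangent of
$c$ per round. The constant term of the affine function is only bookkeeping:
consumers face ordinary linear prices.

\begin{algorithm}[H]
\caption{Averaging tangents}\label{alg:main}
\begin{algorithmic}
\STATE $\ell_1\leftarrow0$.
\FOR{$t=1$ \TO $T$}
  \STATE Post the slope $\pp_t$ of $\ell_t$ and observe $\yy_t=\xx(\pp_t)$.
  \STATE Record the deficit $d_t=c(\yy_t)-\ell_t(\yy_t)$.
  \STATE $\ell_{t+1}\leftarrow(1-\gamma_t)\ell_t+\gamma_t\tau_{\yy_t}$,
         where $\gamma_t=\frac4{t+3}$.
\ENDFOR
\STATE Output a price vector $\pp_t$ whose deficit $d_t$ is smallest.
\end{algorithmic}
\end{algorithm}

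\begin{theorem}\label{thm:main}
For every $T\ge1$, the output $\pp$ of Algorithm~\ref{alg:main} lies in $\PP$
and satisfies
\[
  \sw^*-\sw(\pp)\le\frac{16\lambda^2m}{\alpha T}.
\]
\end{theorem}

For an affine function $\ell$ with slope $\pp$, define
\[
  F(\ell)=\max_{\zz_1,\dots,\zz_m\in\C}
  \Bigl(\sum_i v_i(\zz_i)-\ell\Bigl(\sum_i\zz_i\Bigr)\Bigr),
  \qquad
  d(\ell)=c(\xx(\pp))-\ell(\xx(\pp)).
\]
Thus $F(\ell)$ is what the optimal welfare would be if the cost were $\ell$.
The maximum splits over the consumers and is attained at $\zz_i=\xx_i(\pp)$, so
\begin{equation}\label{eq:deficit}
  F(\ell)=\sw(\pp)+d(\ell).
\end{equation}
The next lemma says that a large deficit lets the seller lower $F$.

\begin{lemma}\label{lem:step}
Let $\ell$ be affine with slope $\pp\in\PP$, let $\gamma\in[0,1]$, and let
$\ell'=(1-\gamma)\ell+\gamma\tau_{\xx(\pp)}$. Then
\[
  F(\ell')\le F(\ell)-\gamma\,d(\ell)+\gamma^2L.
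\]
\end{lemma}
\begin{proof}
Write $\xx_i=\xx_i(\pp)$, and let $\bg\in\PP$ be the slope of $\tau_{\xx(\pp)}$.
Take any $\zz_1,\dots,\zz_m\in\C$, with sum $\zz$.
Lemma~\ref{lem:growth}, applied to each $v_i-\langle\pp,\cdot\rangle$, gives
\[
  \sum_i v_i(\zz_i)-\ell(\zz)\le F(\ell)-\frac\alpha2\sum_i\|\zz_i-\xx_i\|^2 .
\]
The affine function $\ell-\ell'$ has slope $\gamma(\pp-\bg)$ and equals
$-\gamma\,d(\ell)$ at $\sum_i\xx_i$. Adding its value at $\zz$ to both sides,
\[
  \sum_i v_i(\zz_i)-\ell'(\zz)\le F(\ell)-\gamma\,d(\ell)
  +\sum_i\Bigl(\gamma\langle\pp-\bg,\zz_i-\xx_i\rangle
  -\frac\alpha2\|\zz_i-\xx_i\|^2\Bigr).
\]
By completing the square, each of the $m$ summands on the right is at most
$\gamma^2\|\pp-\bg\|^2/(2\alpha)\le\gamma^2\lambda^2/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\ell_t$ is a convex combination of $0$ and tangents, so its slope lies in
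$\PP$ and $\ell_t\le c$. Hence $h_t=F(\ell_t)-\sw^*$ is non-negative. By
\eqref{eq:deficit},
\[
  d_t=h_t+\bigl(\sw^*-\sw(\pp_t)\bigr).
\]
Both terms are non-negative, so $d_t$ bounds both $h_t$ and the loss of
$\pp_t$. Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:rec}
  h_{t+1}\le h_t-\frac{4d_t}{t+3}+\frac{16L}{(t+3)^2}.
\end{equation}
At $t=1$ this shows that the loss $d_1-h_1$ of $\pp_1$ is at most $L$, which
settles the case $T=1$.

Let $T\ge2$. Multiply \eqref{eq:rec} by $t(t+3)=(t-1)(t+2)+(2t+2)$, and use
$(2t+2)h_t\le(2t+2)d_t$:
\[
  t(t+3)\,h_{t+1}\le(t-1)(t+2)\,h_t-2(t-1)\,d_t+16L\,\frac{t}{t+3}.
\]
Sum over $t=1,\dots,T$. The $h$ terms telescope and $h_{T+1}\ge0$, so
\[
  T(T-1)\min_{t\le T}d_t\le\sum_{t=1}^T2(t-1)\,d_t
  \le16L\sum_{t=1}^T\frac t{t+3}\le16L\,(T-1).
\]
The last step holds because $\frac14+\frac25<1$ and each later term is below
$1$. The loss of the output is therefore at most $\min_td_t\le16L/T$.
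\end{proof}

\subsection{The original algorithm}\label{sec:agm}

Following the smoothing technique of \citet{Nes05}, \citet{JMT17} set
$\mu=2\lambda/(mD\sqrt T)$ and $c_\mu=c+\frac\mu2\|\cdot\|^2$, and form
\[
  f_\mu(\qq)=\max_{\yy\in m\C}\bigl(\langle\qq,\yy\rangle-c_\mu(\yy)\bigr)
  +\sum_{i=1}^m\max_{\zz\in\C}\bigl(v_i(\zz)-\langle\qq,\zz\rangle\bigr).
\]
Their algorithm runs $T$ steps of the AGM method of \citet{AO14} on $f_\mu$ over
$\PP$, starting at $\mathbf0$, and outputs the result.

\begin{theorem}\label{thm:agm}
Suppose that $\|\zz\|\le D$ for all $\zz\in\C$. Then the output $\pp$ of this
algorithm satisfies
\[
  \sw^*-\sw(\pp)\le\frac{2\lambda mD}{\sqrt T}+\frac{3\lambda^2m}{\alpha T}.
\]
\end{theorem}

All we use about the subroutine is its published guarantee.

\begin{lemma}[{\citealp[Theorem~4.1]{AO14}}, Euclidean case]\label{lem:agm}
Let $f$ be convex, with a $\beta$-Lipschitz gradient, on a closed convex set
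$Q$, and let $\pp^*$ minimize $f$ over $Q$. After $T$ steps from $\pp_0\in Q$,
AGM returns $\pp\in Q$ with $f(\pp)-f(\pp^*)\le2\beta\|\pp_0-\pp^*\|^2/T^2$.
\end{lemma}

The function $f_\mu$ is convex and its gradient is $(1/\mu+m/\alpha)$-Lipschitz;
Appendix~\ref{app} recalls the standard verification. So the output $\pp$
satisfies
\begin{equation}\label{eq:delta}
  f_\mu(\pp)-\min_{\PP}f_\mu\le\delta,\qquad\text{where}\quad
  \delta=\frac{2\lambda^2}{T^2}\Bigl(\frac1\mu+\frac m\alpha\Bigr)
  =\frac1T\Bigl(\frac{\lambda mD}{\sqrt T}+\frac{2L}T\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:agm}]
By its definition, $f_\mu(\qq)$ is the least value of $F$ on affine functions
that have slope $\qq$ and lie below $c_\mu$. Let $\ell$ attain this value for
$\qq=\pp$, and form $\ell'$ as in Lemma~\ref{lem:step} with $\gamma=1/T$. Then
$\ell'\le c_\mu$ and the slope of $\ell'$ lies in $\PP$, so
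$F(\ell')\ge F(\ell)-\delta$ by \eqref{eq:delta}. Lemma~\ref{lem:step} now gives
\[
  d(\ell)\le T\delta+\frac LT=\frac{\lambda mD}{\sqrt T}+\frac{3L}T .
\]
Also $\ell\le c_\mu\le c+\frac\mu2m^2D^2=c+\lambda mD/\sqrt T$, so
$\sw^*\le F(\ell)+\lambda mD/\sqrt T$. Substituting
$F(\ell)=\sw(\pp)+d(\ell)$ from \eqref{eq:deficit} finishes the proof.
\end{proof}

\section{Conclusion and open problems}

The offline guarantee of \citet{JMT17} comes down to two facts. The deficit of
an affine lower bound on the cost controls the welfare loss, and moving that
lower bound toward a tangent makes progress in proportion to the deficit.

Algorithm~\ref{alg:main} selects one of the prices it has posted, and we have not
bounded the loss of its last price. We also have not tried to optimize the
dependence on $T$. It would be interesting to find an argument of similar length
that beats $1/T$ by exploiting the seller's full knowledge of her cost.

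\appendix

\section{Omitted proofs from Section~\ref{sec:agm}}\label{app}

Nothing in this appendix is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof that $f_\mu$ is convex and smooth]
Let $\phi$ be continuous and $\sigma$-strongly concave on a compact convex set.
Let $\psi(\pp)=\max_\zz(\phi(\zz)+\langle\pp,\zz\rangle)$, with maximizer
$\zz(\pp)$. Then $\psi$ is convex, and $\zz(\pp)$ is a subgradient of $\psi$ at
$\pp$. Adding the inequalities of Lemma~\ref{lem:growth} at $\pp$ and at $\qq$
gives
\[
  \sigma\|\zz(\pp)-\zz(\qq)\|^2\le\langle\pp-\qq,\zz(\pp)-\zz(\qq)\rangle,
\]
so $\zz(\cdot)$ is $(1/\sigma)$-Lipschitz. Consequently
\[
  0\le\psi(\qq)-\psi(\pp)-\langle\zz(\pp),\qq-\pp\rangle
  \le\langle\zz(\qq)-\zz(\pp),\qq-\pp\rangle\le\|\qq-\pp\|^2/\sigma,
\]
which shows that $\nabla\psi(\pp)=\zz(\pp)$. Apply this with $\phi=-c_\mu$ and
$\sigma=\mu$, and then, with the sign of the prices reversed, with $\phi=v_i$
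and $\sigma=\alpha$.
\end{proof}

\begin{example}\label{ex:shift}
\upshape
The condition $\|\zz\|\le D$ in Theorem~\ref{thm:agm} cannot simply be dropped,
even with the constants of \eqref{eq:jmt}. Take $m=n=1$, $R=\sqrt T$ and
$\C=[R,R+1]$. For $0\le u\le1$ let
\[
  v(R+u)=u-u^2/2,\qquad c(R+u)=\max\{0,u-1/2\}.
\]
Then $\alpha=\lambda=D=1$, $\PP=[0,1]$ and $\sw^*=3/8$, and the demand at
$p\in\PP$ is $R+1-p$. Since $\mu R=2$, the first maximum in the definition of
$f_\mu(p)$ is attained at $y=R$. Hence $f_\mu(p)=(1-p)^2/2-\mu R^2/2$ on $\PP$.
By \eqref{eq:delta}, which does not use the condition, the output $p$ tends to
$1$ as $T\to\infty$. Since $0\le\sw(p)\le1-p$, its loss tends to $3/8$, while
the right side of \eqref{eq:jmt} tends to $0$.
\end{example}

\end{document}
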